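\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Fin{{\rm Fin}}
\def\eps{\varepsilon}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{ex}[lem]{Example}

\begin{document}
\title{Arithmetics in number systems with a negative base of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the set $\Fin(-\beta)$ of numbers with a finite Ito-Sadahiro expansion. Let $\beta$ be a Pisot number whose other conjugates are $\lambda_1>\dots>\lambda_{d-1}>0$. We prove that $\Fin(-\beta)$ is a ring if $\lambda_2+\dots+\lambda_{d-1}\leq1$, and that the constant $1$ is optimal in every degree $d\geq4$. Consequently, the absence of negative conjugates characterizes the ring property among totally real Pisot numbers exactly in degrees $d\leq3$, and among totally real Pisot units exactly in degrees $d\leq4$. For cubic Pisot numbers of any given norm, we decide the ring property in all but finitely many cases. We also show that $\Fin(-\beta)$ can be closed under addition without being a ring only if $\beta$ is quadratic.
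\end{abstract}

\section{Introduction}

In a positional system with an integer base, sums and products of finite expansions are again finite. For the $\beta$-expansions of R\'enyi~\cite{Renyi}, with a real base $\beta>1$, this depends on the algebraic nature of $\beta$, see~\cite{FruSo}. The same question arises for the expansions
$$
x=\sum_{i\leq k}x_i(-\beta)^i\,,\qquad x_i\in\{0,1,\dots,\lfloor\beta\rfloor\}\,,
$$
of Ito and Sadahiro~\cite{IS}. One says that $\beta$ has Property $(-{\rm F})$ if the set $\Fin(-\beta)$ of numbers with a finite $(-\beta)$-expansion is a non-zero ring.

Mas\'akov\'a, Pelantov\'a and V\'avra~\cite{MPV} showed that such a $\beta$ is a Pisot or Salem number without negative conjugates. Salem numbers were later excluded by Dammak and Hbaib~\cite{DH}. The main theorem of~\cite{MPV}, conjectured in~\cite{IS}, is the converse in degree two: every quadratic Pisot number with a positive conjugate has Property $(-{\rm F})$. V\'avra~\cite{Vavra} found a cubic family with this property. The strongest results known to us are due to Kr\v cm\'arikov\'a, Steiner and V\'avra~\cite{KSV}. They settled the cubic Pisot units and the roots of $x^d-mx^{d-1}-\dots-m$, and gave sufficient conditions in arbitrary degree. If the conjugates $\lambda_1,\dots,\lambda_{d-1}$ different from $\beta$ are positive, each of these conditions forces $\lambda_1+\dots+\lambda_{d-1}<1$.

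Our aim is to extend the theorem of~\cite{MPV} to all degrees, keeping the feature that the largest conjugate $\lambda_1\in(0,1)$ is unrestricted. We show that a totally positive Pisot number has Property $(-{\rm F})$ whenever
$$
\lambda_2+\dots+\lambda_{d-1}\leq1\,.
$$
This covers all totally positive Pisot numbers of degree three and all such units of degree four. For $d\geq4$ the bound cannot be replaced by any larger constant.

Section~\ref{sec:prelim} recalls the reduction of the problem to periodic integer sequences. In Section~\ref{sec:add} we determine all bases for which $\Fin(-\beta)$ is closed under addition but not under subtraction. Section~\ref{sec:cycles} contains our tool for excluding periodic sequences. It is applied in Section~\ref{sec:positive} to prove the main result, Theorem~\ref{thm:main}, and in Section~\ref{sec:cubic} to cubic bases whose conjugates need not be real. There we extend the classification of~\cite{KSV} from units to every norm, up to finitely many bases for each norm. We do not obtain a classification of all cubic bases.

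\section{Ito-Sadahiro expansions and shift radix systems}\label{sec:prelim}

Let $\beta>1$ and $\eps=\frac1{\beta+1}$. The digits of $x\in[\eps-1,\eps)$ are produced by the transformation
$$
T(x)=-\beta x-\lfloor-\beta x+1-\eps\rfloor\,,
$$
the $i$-th digit being $\lfloor-\beta T^{i-1}(x)+1-\eps\rfloor$. For a general real $x$, one takes the least $j\geq0$ with $x(-\beta)^{-j}\in(\eps-1,\eps)$, expands this number, and moves the fractional point by $j$ places. We use from~\cite{MPV} that $(-\beta)\Fin(-\beta)=\Fin(-\beta)$, and that $\Fin(-\beta)\neq\{0\}$ implies $\beta^2\geq\beta+1$ and $1\in\Fin(-\beta)$.

A Pisot number is an algebraic integer $\beta>1$ whose other conjugates lie in the open unit disc. A monic integer polynomial with non-zero constant term is irreducible if only one of its roots, counted with multiplicity, lies outside this disc.

Let $R(w)=\sum_{j=0}^kr_jw^j$ be a real polynomial with $r_0=1$, and let $0<\eps<\frac12$. A periodic integer sequence $(z_n)_{n\in\Z}$ will be called an \emph{$(R,\eps)$-cycle} if
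\begin{equation}\label{eq:cycle}
-\eps<e_n\leq1-\eps\quad\hbox{for all }n\,,\qquad\hbox{where }\ e_n=\sum_{j=0}^kr_jz_{n+1-j}\,.
\end{equation}
Throughout the paper we write $\delta=R(-1)$.

\begin{prop}[{\cite[Proposition 5]{KSV}}]\label{p:KSV}
Let $\beta$ be a Pisot number of degree $d=k+1\geq2$ with other conjugates $\lambda_1,\dots,\lambda_k$. Put $\eps=\frac1{\beta+1}$ and $R(w)=\prod_{j=1}^k(1+\lambda_jw)$. Then $\beta$ has Property $(-{\rm F})$ if and only if the only $(R,\eps)$-cycle is the zero sequence.
\end{prop}

In~\cite{KSV} the sign of $z_n$ is opposite, and the condition is that all one-sided integer solutions of~\eqref{eq:cycle} end in zeros. This is equivalent, because $|\lambda_j|<1$ makes every such solution bounded, hence eventually periodic.

In the situation of Proposition~\ref{p:KSV}, let $p$ be the minimal polynomial of $\beta$. Then
\begin{equation}\label{eq:norms}
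\delta=\prod_j(1-\lambda_j)=\frac{|p(1)|}{\beta-1}>\eps\,,\qquad \prod_j|\lambda_j|=\frac{|p(0)|}{\beta}>\eps\,.
\end{equation}
Since $(1+\beta w)R(w)\in\Z[w]$, the number $e_{n+1}+\beta e_n$ is an integer. It is greater than $-(\beta+1)\eps=-1$, and so
\begin{equation}\label{eq:twoneg}
e_n\hbox{ and }e_{n+1}\hbox{ are never both negative.}
\end{equation}

\section{Closure under addition}\label{sec:add}

Mas\'akov\'a and V\'avra~\cite[Theorem 5.3]{MV} proved that $\Fin(-\beta)$ is closed under addition if $\beta^2=m\beta+n$ with integers $m\geq n\geq1$. These are the quadratic Pisot numbers with a negative conjugate, so they do not have Property $(-{\rm F})$. We show that there are no other examples. The idea of applying Rouch\'e's theorem to the expansion of one integer near $\beta$ comes from Akiyama's solution~\cite{Aki} of the analogous problem for positive bases.

\begin{lem}\label{l:N}
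If $\N\subset\Fin(-\beta)$, then $\beta$ is an algebraic integer. If, moreover, $\beta$ has a negative conjugate, then it is a quadratic Pisot number.
\end{lem}

\begin{proof}
Take $n=\lceil\beta^2/(\beta+1)\rceil$, and write $n=\beta-1+\eps+\beta t$ with $0\leq t<1/\beta$. From $\beta^2\geq\beta+1$ we get
$$
\frac{\beta^2}{\beta+1}\leq n<\beta+\eps<\min\Big\{\beta^2,\frac{\beta^4}{\beta+1}\Big\}\,.
$$
So the expansion of $n$ has three digits before the fractional point. The first is $\lfloor n/\beta^2+1-\eps\rfloor=1$ and the second is $d_1=\lfloor\beta-t\rfloor$. As $(\beta+1)t<1+1/\beta\leq2-\eps$, we have $d_1\geq n-1$. Thus $-\beta$ is a zero of
$$
f(x)=x^2+d_1x+d_0-n+\sum_{i=1}^md_{-i}x^{-i}\,,
$$
where all $d_i\geq0$, and $d_{-m}>0$ if $m\geq1$. In particular, $\beta$ is an algebraic integer.

Let $\lambda>0$ be a conjugate of $-\beta$. Then $f(\lambda)=0$. Since $\lambda\neq1$ and $f>0$ on $(1,\infty)$, we have $\lambda<1$. If $m=0$, the proof is finished.

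Suppose that $m\geq1$, so that $f(1)>0$. Let $0<\eta<f(1)$. On the circle $|x|=\lambda$, the non-constant terms of $f$ have total modulus at most $n-d_0$. By Rouch\'e's theorem, $x^m(f(x)-\eta)$ has $m$ roots in $|x|<\lambda$. It has another root in $(\lambda,1)$. Letting $\eta\to0$, we find that $m+1$ of the $m+2$ roots of $x^mf(x)$ lie in the open unit disc. Hence $x^mf(x)$ is irreducible, and $\lambda$ is a simple root. Since $f$ is positive near $0$ and at $1$, the number $-\beta$ has two conjugates $0<\lambda'<\lambda''<1$.

Let the last non-zero digit of a positive integer $N$ stand at $(-\beta)^{-J}$. Evaluating the expansion of $N$ at $\lambda'$ and at $\lambda''$ gives
$$
(\lambda')^{-J}\leq N\leq\frac{\beta}{1-\lambda''}\,(\lambda'')^{-J}\,.
$$
Comparison of the outer terms bounds $J$ from above. This bounds $N$, which is absurd.
\end{proof}

\begin{thm}\label{thm:add}
Let $\Fin(-\beta)\neq\{0\}$. Then $\Fin(-\beta)$ is closed under addition if and only if $\beta$ has Property $(-{\rm F})$ or $\beta^2=m\beta+n$ with integers $m\geq n\geq1$.
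\end{thm}

\begin{proof}
Sufficiency follows from~\cite{MV}. If $\Fin(-\beta)$ is closed under addition, it equals the semiring $\N[-\beta,(-\beta)^{-1}]$. By Lemma~\ref{l:N}, we may assume that $\beta$ is an algebraic integer without negative conjugates. The minimal polynomial $P$ of $-\beta$ is then positive on $[0,\infty)$. By P\'olya's theorem~\cite[Theorem 56]{HLP}, $(1+x)^NP(x)$ has non-negative coefficients for large $N$. Its constant term is at least $1$, so $-1\in\N[-\beta]$, and the semiring is a ring.
\end{proof}

\section{A criterion for the absence of cycles}\label{sec:cycles}

With an $(R,\eps)$-cycle we associate the sequences
$$
y_n=z_n+z_{n-1}\,,\qquad u_n=y_{n+1}+y_n\,,
$$
$$
M_n=(-1)^n(z_n-z_{n-1})\,,\qquad Q_n=(-1)^nu_n\,,\qquad q_n=(-1)^n\big(u_n-\tfrac12\big)\,.
$$
Indices are taken modulo an even period. Note that
\begin{equation}\label{eq:dM}
M_{n+1}-M_n=(-1)^n(y_n-y_{n+1})=(-1)^n(z_{n-1}-z_{n+1})\,.
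\end{equation}
For $t\in\Z+\frac12$, we call $n$ an \emph{up-crossing} of the level $t$ if $M_n<t<M_{n+1}$, and a \emph{down-crossing} if $M_n>t>M_{n+1}$. Crossings of the two kinds alternate. Shifting $(z_n)$ by one place gives another cycle, in which $M$, $Q$, $q$ are shifted and change sign. We refer to this as the symmetry of the problem.

Consider the following conditions, which are invariant under the symmetry.
\begin{itemize}
\item[(A1)] If $z_{n+1}\geq\max\{z_{n-1},z_n\}$, then $u_n\leq0$.
\item[(A2)] If $z_{n+1}\leq\min\{z_{n-1},z_n\}$, then $u_n\geq1$ or $y_n=y_{n+1}=0$.
\item[(B)] For each level, the down-crossings $n$ can be matched bijectively with the up-crossings $l$ so that $q_n\leq q_l$ in each pair.
\end{itemize}
Using (A1) for odd $n$ and (A2) for even $n$, we see that these two conditions imply
\begin{equation}\label{eq:sign}
M_{n+1}\geq\max\{M_n,0\}\quad\Rightarrow\quad Q_n\geq0\,,\ \hbox{ and }q_n>0\hbox{ unless }M_{n+1}=M_n\,.
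\end{equation}
By symmetry, $q_n<0$ whenever $M_{n+1}<M_n$ and $M_{n+1}\leq0$.

\begin{lem}\label{l:cross}
Let $\delta>\eps$. An $(R,\eps)$-cycle satisfying {\rm (A1)}, {\rm (A2)} and {\rm (B)} is zero.
\end{lem}

\begin{proof}
By~\eqref{eq:dM}, the following sum over a period telescopes:
$$
\sum_nq_n(M_{n+1}-M_n)=\sum_n\big(y_n+y_{n+1}-\tfrac12\big)(y_n-y_{n+1})=0\,.
$$
Each $n$ is a crossing of exactly $|M_{n+1}-M_n|$ levels. Hence the left side is the sum of $q_l-q_n$ over the matched pairs of all levels. By (B), we have $q_l=q_n$ in every pair.

By~\eqref{eq:sign} and its symmetric version, $q$ is positive at the up-crossings of $\frac12$ and negative at the down-crossings. So this level is not crossed, and by symmetry we may assume $M_n\geq0$ for all $n$. If $M_{n+1}\geq M_n$, then $Q_n\geq0$ by~\eqref{eq:sign}. Otherwise $n$ is matched with an up-crossing $l$ of a positive level. Then $q_n=q_l>0$, and again $Q_n\geq0$.

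Since $\sum_nQ_n=\sum_n(-1)^n(y_n+y_{n+1})=0$, all $u_n$ vanish. Thus $(-1)^nz_n$ is a periodic arithmetic progression, i.e.\ a constant $A$. Now $e_n$ takes both values $\pm\delta A$, and $\delta>\eps$ forces $A=0$.
\end{proof}

\section{Totally positive bases}\label{sec:positive}

\subsection{Case $\boldsymbol{\lambda_2+\dots+\lambda_{d-1}\leq1}$}

The main theorem will follow from a statement in which the $\lambda_j$ need not be algebraic.

\begin{prop}\label{p:main}
Let $k\geq1$, let $\lambda_1,\dots,\lambda_k\in[0,1)$ satisfy $\lambda_2+\dots+\lambda_k\leq1$, and let $R(w)=\prod_j(1+\lambda_jw)$. If $0<\eps<\min\{\delta,2^{-k}\}$, then every $(R,\eps)$-cycle is zero.
\end{prop}

We first dispose of the case $R(1)\leq2-\eps$, i.e.\ $r_1+\dots+r_k\leq1-\eps$. Suppose that $A=\max|z_n|\geq1$. If $z_{n+1}=-A$, then $e_n\leq-\eps A$, which is impossible. So $\min z_n\geq1-A$, and for $z_{n+1}=A$ we get $e_n\geq1$, which is also impossible.

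From now on we fix a cycle and assume the hypotheses of Proposition~\ref{p:main} together with $R(1)>2-\eps$. Put
$$
\lambda=\lambda_1\,,\qquad U(w)=\prod_{j=2}^k(1+\lambda_jw)=\sum_{j\geq0}s_jw^j\,,\qquad\theta=1-\frac{1-2\eps}{U(1)}\in(0,1)\,.
$$
Thus $s_1\leq1$. The proof needs three lemmas.

\begin{lem}\label{l:bounds}
For all $n$ we have $u_n\in\{-1,0,1,2\}$ and
\begin{equation}\label{eq:star}
-\theta<y_{n+1}+\lambda y_n\leq2-\theta\,.
\end{equation}
If $k\geq3$ and $\lambda<\theta$, then $|y_n|\leq1$ for all $n$.
\end{lem}

\begin{proof}
Let power series with absolutely summable coefficients act on bounded sequences, with $(wz)_n=z_{n-1}$. The sequence $f_n=y_{n+1}+\lambda y_n$ is obtained from $(e_n)$ by applying
$$
\frac{1+w}{U(w)}=1+\sum_{j\geq1}(-1)^j(h_j-h_{j-1})w^j\,,
$$
where $h_j$ are the complete symmetric polynomials in $\lambda_2,\dots,\lambda_k$. We have $h_0=1$, $0\leq h_j\leq s_1h_{j-1}\leq h_{j-1}$ and $h_j\to0$. So the moduli of the coefficients of this series add up to $2$, and the coefficients themselves add up to $2/U(1)$. Since $e_n-(\frac12-\eps)\in(-\frac12,\frac12]$, we get $-1<f_n-(1-\theta)\leq1$, which is~\eqref{eq:star}.

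The sequence $(u_n)$ is obtained from $(f_n)$ by applying $(1+w)/(1+\lambda w)$. The moduli of the coefficients again add up to $2$. Hence $u_n$ differs by at most $2$ from
$$
\frac{2(1-\theta)}{1+\lambda}=\frac{2-4\eps}{R(1)}\in(0,1)\,,
$$
and so $u_n\in\{-1,0,1,2\}$.

For $k\geq3$ we have
$$
U(1)\leq\Big(1+\frac1{k-1}\Big)^{k-1}\leq3(1-2^{1-k})<3(1-2\eps)\,.
$$
The middle inequality is checked directly for $k=3,4$, and follows from $\exp(1)<\frac{45}{16}$ for $k\geq5$. Thus $\theta<\frac23$. Let $\lambda<\theta$ and $V=\max\{1,-\min y_n\}$. By~\eqref{eq:star},
$$
y_{n+1}\leq2-\theta+\lambda V<2+\lambda(V-1)\leq V+1\,,
$$
so $\max y_n\leq V$. Then $-y_{n+1}<\theta+\lambda V<\frac23(1+V)$ for all $n$, which excludes $V\geq2$.
\end{proof}

Set $g_i=r_{i+2}-r_{i+3}+r_{i+4}-\cdots$ for $i\geq0$, with $r_j=0$ for $j>k$. Comparing coefficients, one finds $R(w)=(1+w)\big(1+\sum_{i\geq0}g_iw^{i+1}\big)-\delta w$. Therefore
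\begin{equation}\label{eq:G}
e_n=y_{n+1}+G_n-\delta z_n\,,\qquad\hbox{where }\ G_n=\sum_{i\geq0}g_iy_{n-i}\,.
\end{equation}

\begin{lem}\label{l:g}
We have $g_i\geq(i+2)g_{i+1}\geq0$ for $i\geq0$, and $1-g_0\geq\delta$.
\end{lem}

\begin{proof}
Elementary symmetric polynomials in non-negative variables satisfy $(j+1)s_{j+1}\leq s_1s_j$, and here $s_1s_j\leq s_j$. Hence the alternating sums $\sigma_j=s_j-s_{j+1}+\cdots$ satisfy
$$
\sigma_j\geq s_j-s_{j+1}\geq js_{j+1}\geq j\sigma_{j+1}\geq0\,.
$$
From $r_j=s_j+\lambda s_{j-1}$ we get $g_i=\lambda s_{i+1}+(1-\lambda)\sigma_{i+2}$, and the first claim follows. Since $\delta=(1-\lambda)(1-\sigma_1)$, we also have
$$
1-g_0-\delta=\lambda(1-s_1)+(1-\lambda)(\sigma_1-\sigma_2)\geq0\,.\qedhere
$$
\end{proof}

\begin{lem}\label{l:dom}
Let $\omega_0,\omega_1,\dots$ be non-negative and eventually zero, and let $S=\sum_{i\geq0}\omega_iy_{n-i}$. Let $y_l$ be the last non-zero term of $\dots,y_{n-1},y_n$.
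\begin{enumerate}
\item If $y_l>0$ and $\omega_i\geq2\omega_{i+1}$ for all $i$, then $S\geq0$.
\item If $y_l<0$ and $\omega_i\geq3\omega_{i+1}$ for all $i$, then $S\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Omitting the initial zero terms of $S$, we may assume $l=n$. With $\Omega_i=\omega_i-\omega_{i+1}+\cdots\geq0$, we have
$$
S=\Omega_0y_n+\sum_{i\geq1}\Omega_iu_{n-i}\,,\qquad\sum_{i\geq1}\Omega_i=\omega_1+\omega_3+\cdots\,.
$$
Since $-1\leq u_{n-i}\leq2$, we get $S\geq\sum_i(\omega_{2i}-2\omega_{2i+1})$ in the first case and $S\leq-\sum_i(\omega_{2i}-3\omega_{2i+1})$ in the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
We verify the conditions of Lemma~\ref{l:cross}. By~\eqref{eq:star}, the convex combination $\lambda u_n+(1-\lambda)y_{n+1}$ lies in $(-1,2)$. Thus
\begin{equation}\label{eq:minmax}
\min\{u_n,y_{n+1}\}\leq1\,,\qquad\max\{u_n,y_{n+1}\}\geq0\,.
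\end{equation}
As $u_n=y_n+y_{n+1}$, this implies
\begin{equation}\label{eq:mono}
y_{n+1}>y_n\ \Rightarrow\ u_n\leq1\,,\qquad\quad y_{n+1}\leq y_n\ \Rightarrow\ u_n\geq0\,.
\end{equation}

\noindent{\bf Condition (A1).} Suppose that it fails at $n$. Then $y_{n+1}\geq y_n$, $2z_n\leq y_{n+1}$ and $u_n\geq1$. In particular, $y_{n+1}\geq1$.

\smallskip\noindent{\bf Case 1.} Let $y_n=-m\leq-1$. Then $y_{n+1}\geq2$, so~\eqref{eq:minmax} gives $u_n=1$. Hence $y_{n+1}=m+1$ and $z_n\leq m$. From $y_n+\lambda y_{n-1}>-1$ we get $y_{n-1}>0$, and Lemma~\ref{l:dom} yields $\sum_{i\geq1}g_iy_{n-i}\geq0$. By~\eqref{eq:G} and Lemma~\ref{l:g},
$$
e_n\geq1+m(1-g_0-\delta)\geq1\,,
$$
contrary to~\eqref{eq:cycle}.

\smallskip\noindent{\bf Case 2.} Let $y_n\geq0$. Then~\eqref{eq:minmax} gives $y_{n+1}=1$, so $z_n\leq0$ and
\begin{equation}\label{eq:case2}
G_n+\delta|z_n|=e_n-1\leq-\eps\,.
\end{equation}
Thus $G_n<0$, and by Lemma~\ref{l:dom} the last non-zero $y_l$ with $l\leq n$ is negative. So $j=n-l\geq1$, $y_{l+1}=\dots=y_n=0$, and $y_l=u_l=-1$. Inequality~\eqref{eq:star} at $l$ reads $\lambda<\theta$. Further, $G_n\neq0=y_n$ implies $g_1\neq0$, so $k\geq3$. By Lemma~\ref{l:bounds}, all $|y_i|\leq1$. Therefore
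\begin{align*}
G_l-G_n=\sum_{i\geq0}(g_i-g_{i+j})y_{l-i}&\leq-(g_0-g_j)+\sum_{i\geq1}(g_i-g_{i+j})\\
&=-g_0+g_1+\dots+g_{j-1}+2g_j\leq0\,,
\end{align*}
where the last step uses $g_i\geq2g_{i+1}$. Since $|z_l|=|z_n|$, we obtain from~\eqref{eq:case2} that $e_l=G_l-\delta z_l\leq-\eps$, contrary to~\eqref{eq:cycle}.

\smallskip\noindent{\bf Condition (A2).} Suppose that it fails at $n$. Then $y_{n+1}\leq y_n$ and $2z_n\geq y_{n+1}$, and $u_n=0$ by~\eqref{eq:mono}. Hence $y_n=m\geq1$, $y_{n+1}=-m$ and $z_n\geq1-m$. With $S=\sum_{i\geq1}g_iy_{n-i}$, we have
$$
-\eps<e_n=S-(1-g_0)m-\delta z_n\leq S-\delta\,.
$$
So $S>\delta-\eps>0$. As $g_i\geq3g_{i+1}$ for $i\geq1$, Lemma~\ref{l:dom} shows that the last non-zero $y_l$ with $l\leq n-1$ is positive. In particular, $y_{n-1}\geq0$. Inequality~\eqref{eq:star} at $n-1$ and at $n$ gives
$$
m+\lambda y_{n-1}\leq2-\theta\,,\qquad(1-\lambda)m<\theta\,.
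$$
The first forces $m=1$. Then $\lambda y_{n-1}\leq1-\theta<\lambda$, so $y_{n-1}=0$. Moreover $z_{n-1}=1-z_n\leq1$, and
$$
1-\eps\geq e_{n-1}=1+G_{n-1}-\delta z_{n-1}
$$
shows that $G_{n-1}\leq\delta-\eps<S$. On the other hand,
$$
G_{n-1}-S=\sum_{i\geq1}(g_i-g_{i+1})y_{n-1-i}\geq0
$$
by Lemma~\ref{l:dom}, because $g_i-g_{i+1}\geq2(g_{i+1}-g_{i+2})$ for $i\geq1$. This is a contradiction.

\smallskip\noindent{\bf Condition (B).} By~\eqref{eq:dM} and~\eqref{eq:mono}, we have $q_n\leq\frac12$ at every down-crossing $n$ and $q_l\geq-\frac12$ at every up-crossing $l$. By~\eqref{eq:sign}, $q_l\geq\frac12$ if the level is positive. Symmetrically, $q_n\leq-\frac12$ if it is negative. So any matching satisfies (B).
\end{proof}

\begin{thm}\label{thm:main}
Let $\beta$ be a Pisot number of degree $d\geq2$ whose other conjugates are $\lambda_1>\dots>\lambda_{d-1}>0$. If $\lambda_2+\dots+\lambda_{d-1}\leq1$, then $\beta$ has Property $(-{\rm F})$.
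\end{thm}

\begin{proof}
By~\eqref{eq:norms}, we have $\eps<\delta$ and $\eps^2<\prod_j\lambda_j(1-\lambda_j)\leq4^{-(d-1)}$. Apply Propositions~\ref{p:main} and~\ref{p:KSV}.
\end{proof}

\begin{coro}\label{c:real}
Let $\beta>1$ be a totally real algebraic number of degree at most three, or a totally real unit of degree four. Then $\beta$ has Property $(-{\rm F})$ if and only if it is a Pisot number without negative conjugates.
\end{coro}

\begin{proof}
Necessity is known from~\cite{MPV,DH}, and so is the case $\beta\in\N$. In degrees two and three, the inequality in Theorem~\ref{thm:main} is automatic. For a quartic unit, \eqref{eq:norms} gives $\prod_j(1-\lambda_j)>1/\beta=\prod_j\lambda_j$. So the product of the three ratios $(1-\lambda_j)/\lambda_j$ exceeds $1$, and hence so does the product of the two largest ones. This says $(1-\lambda_2)(1-\lambda_3)>\lambda_2\lambda_3$, i.e.\ $\lambda_2+\lambda_3<1$.
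\end{proof}

\subsection{Case $\boldsymbol{\lambda_2+\dots+\lambda_{d-1}>1}$}

A single periodic sequence shows that the constant in Theorem~\ref{thm:main} and both degree bounds in Corollary~\ref{c:real} are optimal. It has period $10$, with
\begin{equation}\label{eq:ten}
(z_0,\dots,z_9)=(1,-1,1,0,-1,2,-2,2,-1,0)\,.
\end{equation}

\begin{ex}
Let
$$
p(x)=(x-1)^4-(2x-1)(4x-3)(6x-5)=x^4-52x^3+106x^2-72x+16\,.
$$
The signs of $p$ at $\frac12,\frac35,\frac34,1$ alternate, so the largest root $\beta\approx49.905$ is a totally positive Pisot number. Here $(r_1,r_2,r_3)\approx(2.0953,1.4363,0.3206)$ and $\delta=\frac1{\beta-1}$. For the sequence~\eqref{eq:ten}, we have $e_2=1-\delta$ and $e_7=1-2\delta$, and the other $e_n$ lie in $(0.1,0.8)$. So $\beta$ does not have Property $(-{\rm F})$.
\end{ex}

\begin{thm}\label{thm:sharp}
For every $d\geq4$ and $\eta>0$, there are infinitely many totally positive Pisot numbers of degree $d$ which satisfy $\lambda_2+\dots+\lambda_{d-1}<1+\eta$ and do not have Property $(-{\rm F})$. For $d\geq5$, they can be chosen to be units.
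\end{thm}

\begin{proof}
Choose $1>\mu_2>\mu_3>0$ with $1<\mu_2+\mu_3<1+\eta$. Put $U(w)=(1+\mu_2w)(1+\mu_3w)$ and $\rho=U(-1)\in(0,1)$. For the sequence~\eqref{eq:ten} and $R(w)=(1+\mu_1w)U(w)$, we have
$$
e_{n-1}=(Uy)_n-(1-\mu_1)(Uz)_{n-1}\,.
$$
The sequence $y$ has period $5$, with $(y_0,\dots,y_4)=(1,0,0,1,-1)$. The corresponding values of $(Uy)_n$ are
$$
\rho\,,\quad1-\rho\,,\quad\mu_2\mu_3\,,\quad1\,,\quad\mu_2+\mu_3-1\,.
$$
They lie in $(0,1)$, except for the value $1$ at $n=3$ and $n=8$. But $(Uz)_2=\rho$ and $(Uz)_7=2\rho$ are positive. So all $e_n$ lie in $(0,1)$ if $\mu_1\in(\mu_2,1)$ is close enough to $1$. This persists for $R(w)=\prod_{j=1}^{d-1}(1+\mu_jw)$ with sufficiently small $\mu_4>\dots>\mu_{d-1}\geq0$, and we can keep $\mu_2+\dots+\mu_{d-1}<1+\eta$. We take $\mu_{d-1}=0$ if $d\geq5$ and $\mu_{d-1}>0$ if $d=4$.

For $B\in\N$, let $p_B$ be a monic integer polynomial of degree $d$ whose coefficients differ by at most $1$ from those of $(x-B)\prod_j(x-\mu_j)$. If $d\geq5$, choose $p_B(0)=(-1)^d$. As $B\to\infty$, we have $-p_B/B\to\prod_j(x-\mu_j)$. Hence $d-1$ roots of $p_B$ tend to the distinct numbers $\mu_j$ and are eventually real, while the last root $\beta$ tends to $+\infty$. All roots are eventually positive. For the root near $\mu_{d-1}=0$, this holds because the product of all roots is $1$.

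So for large $B$, the number $\beta$ is a totally positive Pisot number of degree $d$, and a unit if $d\geq5$. The numbers $e_n$ converge to values in $(0,1)$ and $\eps\to0$. Thus~\eqref{eq:ten} is eventually a cycle, and Proposition~\ref{p:KSV} applies.
\end{proof}

\section{Cubic bases}\label{sec:cubic}

For $R(w)=1+r_1w+r_2w^2$, Lemma~\ref{l:cross} also applies to non-real conjugates. Put $\gamma=1-r_2$. Then
\begin{equation}\label{eq:e2}
e_n=u_n-\gamma y_n-\delta z_n\,.
\end{equation}

\begin{prop}\label{p:cubic}
Let $0<\eps<\frac12$ and suppose that
$$
\eps<\delta\leq1\,,\qquad\gamma\leq1\,,\qquad\delta-\gamma<\eps\leq2\gamma-\delta\,.
$$
Then every $(R,\eps)$-cycle satisfying~\eqref{eq:twoneg} is zero.
\end{prop}

\begin{proof}
Note that $\gamma>\eps$. We claim that for integers $D\geq1$, $W$ and $X$,
\begin{equation}\label{eq:dagger}
2W\leq D\,,\quad2X+W\leq D\qquad\Rightarrow\qquad\gamma W+\delta X<D-1+\eps\,.
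\end{equation}
If $W\geq0$, then $W\leq D-1$ and $\gamma W+\delta X\leq W+\lfloor\frac{D-W}2\rfloor\leq D-1$. If $W\leq-1$, then
$$
\gamma W+\delta X\leq\tfrac\delta2D+\big(\gamma-\tfrac\delta2\big)W\leq\tfrac\delta2(D-1)+\delta-\gamma<D-1+\eps\,.
$$

\noindent{\bf Conditions (A1), (A2).} The hypothesis of (A1) says that $2y_n\leq u_n$ and $2z_n+y_n\leq u_n$. If $u_n\geq1$, then~\eqref{eq:e2} and~\eqref{eq:dagger} give $e_n>1-\eps$, which is impossible. Under the hypothesis of (A2), the assumption $u_n\leq-1$ leads in the same way to $e_n<\eps-1<-\eps$. It remains to exclude $u_n=0$, $y_n\geq1$, $2z_n\geq-y_n$. Here $e_n\leq-\gamma$ if $y_n=1$, and $e_n\leq-(\gamma-\frac\delta2)y_n\leq-\eps$ if $y_n\geq2$.

\smallskip\noindent{\bf Condition (B).} Put $x_n=(-1)^nz_n$, $v_n=(-1)^ny_n$ and $F_n=\gamma v_n+\delta x_n$. Then
$$
v_{n+1}=v_n-Q_n\,,\qquad x_{n+1}=x_n+v_{n+1}\,,\qquad F_n=Q_n-(-1)^ne_n\,,
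$$
$$
M_{n+1}-M_n=2v_n-Q_n\,,\qquad M_{n+1}=2x_n+v_n-Q_n\,.
$$
Let $n$ be a down-crossing and $l$ an up-crossing of the same level $t$. Write $X$, $W$, $D$, $\Phi$ for $x_n-x_l$, $v_n-v_l$, $Q_n-Q_l$, $F_n-F_l$, respectively. From $2v_n-Q_n\leq-1$, $2v_l-Q_l\geq1$ and $M_{n+1}<M_{l+1}$ we get
$$
2W\leq D-2\,,\qquad2X+W\leq D-1\,.
$$
Also,
$$
\Phi=\gamma W+\delta X=D-(-1)^ne_n+(-1)^le_l\geq D-2+2\eps\,.
$$
For $D\geq2$ this contradicts~\eqref{eq:dagger}, applied to $D-1$. Therefore
\begin{equation}\label{eq:D}
D\leq1\qquad\hbox{and}\qquad W\leq-1\,.
\end{equation}

Call the pair $(n,l)$ \emph{bad} if $q_n>q_l$. Then either $n,l$ have equal parity and $D=1$, or $n$ is odd, $l$ is even and $D\in\{0,1\}$. If $D=1$, both alternatives give $\Phi>0$, whereas $\Phi\leq(\gamma-\frac\delta2)W<0$. So $D=0$, $n$ is odd, $l$ is even, and $\Phi=e_n+e_l>-2\eps$. Now $2X+W\leq-1$ gives $\Phi\leq\delta-3\gamma$ for $W\leq-3$, and $\Phi\leq-2\gamma$ for $W=-2$. For $W=-1$ and $X\leq-1$ we have $\Phi\leq-\gamma-\delta$. All three bounds are below $-2\eps$. Hence $W=-1$ and $X=0$, and a bad pair satisfies
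\begin{equation}\label{eq:bad}
x_l=x_n\,,\qquad v_l=v_n+1\,,\qquad Q_l=Q_n=2v_n+1\,,\qquad e_l+e_n=-\gamma\,.
\end{equation}

If the level $t$ has no bad pair, any matching will do. Otherwise, by symmetry, we may assume that some bad pair has $Q_n>0$. By~\eqref{eq:D}, every up-crossing $l$ of $t$ then has $Q_l\geq0$, so every bad pair of this level has $v_n\geq0$. We match each up-crossing with the next down-crossing.

Suppose that a matched pair $(n,l)$ is bad, and let $m=v_n\geq0$. By~\eqref{eq:bad}, we have $M_{l+1}=t+\frac12$, $v_{l+1}=-m$ and $x_{l+1}=x_n-m$. Since $F_n=Q_n+e_n>2m+1-\eps$,
$$
Q_{l+1}\geq F_{l+1}-1+\eps=F_n-(2\gamma+\delta)m-1+\eps>-m\geq2v_{l+1}\,.
$$
So $M_{l+2}<M_{l+1}$, which means that $n=l+1$. But then $e_l+e_{l+1}=-\gamma<-\eps$, and both terms are negative by~\eqref{eq:cycle}. This contradicts~\eqref{eq:twoneg}. Thus (B) holds, and Lemma~\ref{l:cross} completes the proof.
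\end{proof}

Let $\beta$ be a Pisot number with minimal polynomial $x^3-ax^2+bx-c$. If $c<0$, then $\beta$ has a negative conjugate and Property $(-{\rm F})$ fails. For a given $c>0$, only finitely many cubic Pisot numbers have $a<2c+2$. Hence item~3 below leaves only finitely many bases of each norm undecided.

\begin{thm}\label{thm:cubic}
Let $\beta$ be a Pisot number with minimal polynomial $x^3-ax^2+bx-c$, $c\geq1$, and other conjugates $\lambda_1,\lambda_2$.
\begin{enumerate}
\item If $b>2c$, or if $b=2c$ and $a\geq c+4$, then $\beta$ has Property $(-{\rm F})$.
\item If $(1-\lambda_1)(1-\lambda_2)\leq\frac16$, the condition in item 1 is also necessary.
\item If $a\geq2c+2$, then $\beta$ has Property $(-{\rm F})$ if and only if $b\geq-c$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $r_2=c/\beta\in(0,1)$ and $r_1=a-\beta=(b-r_2)/\beta$. Consequently
$$
(\beta-1)\delta=a-b+c-1\,,\qquad(\beta-1)\gamma=a-c-2+\delta\,,
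$$
\begin{equation}\label{eq:diff}
(\beta-1)(\delta-\gamma)=2c+1-b-\delta\,,\qquad(\beta-1)\eps=1-2\eps\,.
\end{equation}
For $b=2c$, this gives
\begin{equation}\label{eq:b2c}
\delta-\gamma<\eps\iff\delta>2\eps\,,\qquad\hbox{and}\qquad(\beta-1)(2\gamma-\delta)=a-c-3+2\delta\,.
\end{equation}

\noindent{\bf Item 1.} Here $r_1>r_2$, so $\eps<\delta<1$. If $b>2c$, then $\gamma>\delta$ by~\eqref{eq:diff}. If $b=2c$ and $a\geq c+4$, then $\delta\geq\frac3{\beta-1}>2\eps$, and we use~\eqref{eq:b2c}. In both cases $\delta-\gamma<\eps\leq2\gamma-\delta$, so Proposition~\ref{p:cubic} applies.

\smallskip\noindent{\bf Item 2.} Let $\delta\leq\frac16$ and $b\leq2c$. Then $\beta\geq7$ and $0<\gamma<\delta$. Consider the period $(1,-2,3,-3,3,-2,1)$, known from the study of shift radix systems~\cite{ABPT}. By~\eqref{eq:e2}, its values $e_n$ are
$$
\gamma+2\delta,\quad1-\gamma-3\delta,\quad3\delta,\quad1-3\delta,\quad2\delta-\gamma,\quad1+\gamma-\delta,\quad1-2\gamma-\delta.
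$$
So it is a cycle if $\delta-\gamma\geq\eps$. By~\eqref{eq:diff}, this holds for $b<2c$. If $b=2c$, then $\delta>0$ gives $a\geq c+2$. For $a=c+2$ we have $\delta=\frac1{\beta-1}\leq2\eps$, and by~\eqref{eq:b2c} the same period is a cycle.

For $b=2c$ and $a=c+3$, take the period $(-1,-1,3,-4,5,-5,5,-4,3)$. Its values $e_n$ are
\begin{gather*}
\delta-2\gamma,\quad2\gamma+\delta,\quad1-2\gamma-3\delta,\quad\gamma+4\delta,\quad1-\gamma-5\delta,\\
5\delta,\quad1-5\delta,\quad4\delta-\gamma,\quad1+\gamma-3\delta.
\end{gather*}
The first equals $-2\delta/(\beta-1)\in(-\eps,0)$, and the others lie in $(0,1-\eps]$.

\smallskip\noindent{\bf Item 3.} If $b<-c$, then $r_1<0$ and $0<(\beta+1)R(1)=1+a+b+c\leq a<\beta$. So the constant sequence $z_n=1$ is a cycle.

In view of item 1, it remains to treat $-c\leq b\leq2c$. By~\cite[Proposition 7]{KSV}, for $r_2>0$ there is no non-zero cycle if
$$
r_2\leq r_1\leq1-\eps\,,\qquad\hbox{or if}\qquad|r_1|+r_2\leq1-\eps\ \hbox{ and }\ r_1+r_2>-\eps\,.
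$$
From $r_1<2$ we get $\beta>2c$. Hence $r_1<2c/\beta<1$, so $\beta>2c+1$ and $2c/\beta<1-\eps$. The first criterion applies for $c<b\leq2c$, and the second for $0<b\leq c$. If $-c\leq b\leq0$, then $r_1<0$ and $\beta>a\geq2c+2$. Thus
$$
|r_1|+r_2<\frac{2c+1}\beta<1-\eps\,,\qquad r_1+r_2\geq-\frac{r_2}\beta>-\frac1{2\beta}>-\eps\,,
$$
and the second criterion applies again.
\end{proof}

Let us finally mention the classical shift radix systems of~\cite{ABBPT}, in which~\eqref{eq:cycle} is replaced by $0\leq e_n<1$. A periodic solution of these inequalities satisfies~\eqref{eq:twoneg} and is an $(R,\eps)$-cycle for all small $\eps>0$. Propositions~\ref{p:main} and~\ref{p:cubic} therefore have the following consequence.

\begin{coro}
The shift radix system with parameter $(r_k,\dots,r_1)$ has the finiteness property if $R$ is as in Proposition~\ref{p:main}, or if $k=2$ and $0\leq2r_2\leq r_1<r_2+1$.
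\end{coro}

Parts of the latter triangle were treated in~\cite{ABPT,Weitzer}. Related results for real roots are due to Kane~\cite{Kane} and Peth\H o~\cite{Petho}, who considered canonical number systems given by products of at most four linear factors.

\end{document}
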